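\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Js}{\mathcal J_{soc}^{(N)}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\tu}{\widetilde u}
\newcommand{\tbu}{\widetilde{\mathbf u}}
\newcommand{\tF}{\widetilde F}

\begin{document}

\title{Mean-field team with continuum diversity:\\ asymptotic optimality from one cost identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic optimality theorem of Feng, Hu and Huang for linear-quadratic mean-field teams with (\textbf{i}) controlled and coupled diffusion, (\textbf{ii}) a continuum of agent types, (\textbf{iii}) a convex input constraint and (\textbf{iv}) partial information. The proof rests on one exact identity for the team cost. It yields well-posedness of the consistency condition with no smallness assumption, and an optimality gap of order $1/N$ in place of $1/\sqrt N$. The arXiv statement of the theorem needs two corrections, one to the consistency system and one to the class of competing strategies. We show by examples that both are necessary, and that our result implies the original conclusion whenever that conclusion is true.
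\end{abstract}

\section{Introduction}

We study a mean-field team (MT) of $N$ cooperative agents. Agent $\mathcal A_i$ has a random type $\Theta_i$, a Brownian motion $W_i$, and the state
\begin{equation}\label{state}
dx_i=[A_{\Theta_i}x_i+Bu_i+Fx^{(N)}]dt+[Cx_i+D_{\Theta_i}u_i+\tF x^{(N)}]dW_i,\qquad x_i(0)=\xi,
\end{equation}
where $x^{(N)}=\frac1N\sum_{i=1}^Nx_i$. The agents choose $\bu=(u_1,\dots,u_N)$ to minimize the social cost
\begin{equation}\label{cost}
\Js(\bu)=\frac12\sum_{i=1}^N\E\int_0^T\Big[\langle Q(x_i-Hx^{(N)}),x_i-Hx^{(N)}\rangle+\langle Ru_i,u_i\rangle\Big]dt.
\end{equation}
Each $u_i$ takes values in a closed convex set and may use only part of the information carried by $(\Theta_i,W_i)$.

Decentralized strategies for such teams go back to Huang, Caines and Malham\'e \cite{HCM}. See \cite{WZZ} for an approach that first solves the $N$-agent problem, and \cite{QHX} for controlled diffusion. The model above is due to Feng, Hu and Huang \cite{FHH}. They build a strategy from a forward-backward system called the consistency condition (CC), which they solve under dissipativity and smallness assumptions. Their main result, \cite[Theorem 6.1]{FHH}, states that this strategy loses at most $O(1/\sqrt N)$ per agent against all centralized strategies. The proof perturbs one agent at a time and controls seven error terms with six lemmas.

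Our references to \cite{FHH} are to the arXiv version of May 2021; we have not compared it with the journal text. Besides a misprinted sign, two points of that statement must be corrected.

(\textbf{a}) \emph{Consistency system}. One term of the CC system lacks an average over the types. Without this average the strategy can fail to be asymptotically optimal (Example \ref{ex-cc}).

(\textbf{b}) \emph{Competing strategies}. An agent with partial information cannot in general match a competitor who sees that agent's own noise in full (Example \ref{ex-info}). We let the competitor see everything except the part of the agent's own randomness that is hidden from the agent. If nothing is hidden, this is the class used in \cite{FHH}.

Our contributions are the following. (1) We prove the corrected theorem with rate $1/N$ (Theorem \ref{main}). (2) We show that the CC system always has a unique solution (Theorem \ref{wellposed}), so no dissipativity or smallness is needed. (3) We determine exactly when the original comparison with all centralized strategies holds, and prove it with rate $1/N$ in all those cases (Corollary \ref{full}). Nothing proved in \cite{FHH} is used.

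The closest earlier argument is that of Carmona and Delarue \cite[Section 6]{CD}, for identical, fully informed agents with convex costs. We take from them the idea of testing a competitor against independent copies of the limiting adjoint process and absorbing the error by strong convexity. They use derivatives in the measure variable, Wasserstein estimates for empirical measures, and a continuation method for the forward-backward system. Here the comparison is an equality, and its only term of uncontrolled sign is the fluctuation of one sample mean paired with the state average. This equality and one Gronwall estimate give the maximum principle, existence, uniqueness, and both bounds on the $N$-agent cost.

The rate $1/N$ is known in other settings. Huang and Yang \cite{HY} obtain it for homogeneous unconstrained teams by Riccati equations, and Jackson and Lacker \cite{JL} for convex costs with uncoupled states and additive noise. The relation between linear-quadratic teams and mean-field type control is studied in \cite{HQWW}. For the limiting control problem and its adjoint equation see \cite{AD,Yong}, and \cite{LLLL} for input constraints. Projection formulas for constrained mean-field games appear in \cite{HHL} and, with partial information, in \cite{LNW}.

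Section 2 formulates the problem. Section 3 proves the cost identity. Section 4 introduces the CC system and compares it with that of \cite{FHH}. Section 5 solves it, and Section 6 proves asymptotic optimality.

\section{Problem formulation}

Fix $T>0$, $\xi\in\mathbb R^n$ and a nonempty closed convex set $\Gamma\subset\mathbb R^m$. Let $W_1,W_2,\dots$ be independent one-dimensional Brownian motions. We assume:
\begin{description}
\item[(A1)] The types $\Theta_i$ are i.i.d.\ with values in $\mathcal S\subset\mathbb R^k$, and are independent of the Brownian motions.
\item[(A2)] The matrices $A_\theta,B,C,D_\theta,F,\tF,Q,H,R$ are bounded measurable functions of $t$, or of $(t,\theta)$ for $A$ and $D$. The matrices $Q,H,R$ are symmetric.
\item[(A3)] $Q\ge0$ and $R\ge rI$ for some $r>0$.
\end{description}

Let $\mathbb F^i=\{\mathcal F^i_t\}$ be the augmented filtration generated by $\Theta_i$ and $W_i$, and let $\mathbb F=\bigvee_{i\le N}\mathbb F^i$. The generic agent is $(\Theta,W)=(\Theta_1,W_1)$, and its information is a fixed subfiltration $\mathbb G=\{\mathcal G_t\}$ of $\mathbb F^1$. An $\mathbb F^1$-adapted process is a functional of $(\Theta,W)$. Its $i$-th \emph{copy}, marked by the subscript $i$, is the same functional of $(\Theta_i,W_i)$. Likewise $\mathbb G^i$ is the copy of $\mathbb G$. All processes are square integrable on $[0,T]\times\Omega$ and are taken in progressively measurable versions.

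Let $\mathcal U=L^2_{\mathbb G}(0,T;\Gamma)$ be the set of $\Gamma$-valued $\mathbb G$-adapted controls. We use three classes of $\Gamma$-valued team strategies, $\mathcal U^{d,p}\subset\mathcal U^{c,p}\subset\mathcal U^{c,f}$:
\begin{itemize}
\item \emph{Decentralized, partial information}, $\mathcal U^{d,p}$: each $u_i$ is adapted to $\mathbb G^i$.
\item \emph{Centralized, partial information}, $\mathcal U^{c,p}$: each $u_i$ is adapted to $\mathbb G^i\vee\bigvee_{j\ne i}\mathbb F^j$.
\item \emph{Centralized, full information}, $\mathcal U^{c,f}$: each $u_i$ is adapted to $\mathbb F$.
\end{itemize}
The class $\mathcal U^{c,p}$ contains every strategy in which the agents pool their information. It equals $\mathcal U^{c,f}$ when $\mathbb G=\mathbb F^1$.

\begin{definition}
Let $\mathcal V$ be $\mathcal U^{c,p}$ or $\mathcal U^{c,f}$. A strategy $\tbu\in\mathcal U^{d,p}$ is \emph{$\varepsilon$-social optimal relative to $\mathcal V$} if
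\[
\frac1N\Big(\Js(\tbu)-\inf_{\bu\in\mathcal V}\Js(\bu)\Big)\le\varepsilon .
\]
A sequence of strategies is \emph{asymptotically optimal} if this holds with $\varepsilon=\varepsilon(N)\to0$.
\end{definition}

\begin{remark}
This is the setting of \cite[Theorem 6.1]{FHH} without its additional hypotheses. We have made two conventions explicit. First, the bounds in (A2) are uniform in $\theta$, as the estimates there require. Second, $\mathbb G^i\subset\mathbb F^i$. Closed-loop information is mentioned in the formulation of \cite{FHH}, but the CC system and the strategy there are driven by one agent's type and noise, which presupposes this inclusion.
\end{remark}

Bold letters denote families $\mathbf a=(a_1,\dots,a_N)$ of processes, and we write
\[
a^{(N)}=\frac1N\sum_{i=1}^Na_i,\qquad
(\mathbf a,\mathbf b)=\frac1N\sum_{i=1}^N\E\int_0^T\langle a_i,b_i\rangle dt,\qquad
\|\mathbf a\|_M^2=(M\mathbf a,\mathbf a),\qquad \|\mathbf a\|=\|\mathbf a\|_I .
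\]
A single process is treated as a family with equal entries. The letter $L$ denotes constants that depend neither on $N$ nor on the competing strategy.

\section{Mean-field team analysis}

\subsection{Limiting problem}

Throughout this section $\tu\in\mathcal U$ is arbitrary. Its limiting state and cost are
\begin{equation}\label{X}
dX=[A_\Theta X+B\tu+F\mu]dt+[CX+D_\Theta\tu+\tF\mu]dW,\qquad X(0)=\xi,\qquad\mu=\E X,
\end{equation}
\[
J(\tu)=\tfrac12\|X-H\mu\|_Q^2+\tfrac12\|\tu\|_R^2 .
\]
Its adjoint pair $(p,q)$ solves
\begin{equation}\label{p}
\left\{\begin{aligned}
&dp=-[A_\Theta^\top p+C^\top q+Q(X-H\mu)+\E\eta]dt+q\,dW,\qquad p(T)=0,\\
&\eta:=F^\top p+\tF^\top q-HQ(X-H\mu).
\end{aligned}\right.
\end{equation}
The equations \eqref{state}, \eqref{X} and \eqref{p} are linear and uniquely solvable; see the Appendix. We put
\begin{equation}\label{g}
g=R\tu+B^\top p+D_\Theta^\top q,
\end{equation}
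and write $\tbu,\mathbf X,\mathbf p,\mathbf q,\boldsymbol\eta,\mathbf g$ for the families of copies.

\subsection{Cost identity}

We compare these copies with a competitor $\bu$, whose states solve
\[
dx_i=[A_{\Theta_i}x_i+Bu_i+Fz]dt+[Cx_i+D_{\Theta_i}u_i+\tF z]dW_i,\qquad x_i(0)=\xi,
\]
and whose cost is $\mathcal C=\frac12\|\bx-Hz\|_Q^2+\frac12\|\bu\|_R^2$. Two cases are treated together:
\begin{itemize}
\item \emph{Team case}: $\bu\in\mathcal U^{c,f}$ and $z=x^{(N)}$. Then $\mathcal C=\frac1N\Js(\bu)$.
\item \emph{Limiting case}: $N=1$, $u_1\in\mathcal U$ and $z=\E x_1$. Then $\mathcal C=J(u_1)$.
\end{itemize}
Set $\delta\bu=\bu-\tbu$, $\delta\bx=\bx-\mathbf X$ and $\delta z=z-\mu$. In both cases $\E\,\delta x^{(N)}=\E\,\delta z$, and
\begin{equation}\label{dx}
d\delta x_i=[A_{\Theta_i}\delta x_i+B\delta u_i+F\delta z]dt+[C\delta x_i+D_{\Theta_i}\delta u_i+\tF\delta z]dW_i,\qquad\delta x_i(0)=0.
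\end{equation}

\begin{lemma}\label{identity}
In both cases,
\begin{equation}\label{id}
\mathcal C=J(\tu)+(\mathbf g,\delta\bu)+\tfrac12\|\delta\bu\|_R^2+\tfrac12\|\delta\bx-H\delta z\|_Q^2+(\eta^{(N)}-\E\eta,\,\delta z).
\end{equation}
In the limiting case the last term is zero.
\end{lemma}

\begin{proof}
Write $\mathbf Y=Q(\mathbf X-H\mu)$. The copies have the law of the generic agent, so expanding the squares gives
\[
\mathcal C=J(\tu)+(R\tbu,\delta\bu)+(\mathbf Y,\delta\bx-H\delta z)+\tfrac12\|\delta\bu\|_R^2+\tfrac12\|\delta\bx-H\delta z\|_Q^2 .
\]
Apply It\^o's formula to $\langle p_i,\delta x_i\rangle$, which vanishes at times $0$ and $T$. Take expectations and average over $i$. The terms containing $A_{\Theta_i}$ and $C$ cancel, and we get
\[
(\mathbf Y+\E\eta,\delta\bx)=(\mathbf g-R\tbu,\delta\bu)+(F^\top\mathbf p+\tF^\top\mathbf q,\delta z).
\]
By the definition of $\eta$, this says
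\[
(R\tbu,\delta\bu)+(\mathbf Y,\delta\bx-H\delta z)=(\mathbf g,\delta\bu)+(\boldsymbol\eta,\delta z)-(\E\eta,\delta\bx).
\]
Since $\delta z$ does not depend on $i$, we have $(\boldsymbol\eta,\delta z)=(\eta^{(N)},\delta z)$. Since $\E\eta$ is deterministic and $\E\,\delta x^{(N)}=\E\,\delta z$, we have $(\E\eta,\delta\bx)=(\E\eta,\delta z)$. This proves \eqref{id}. In the limiting case $\delta z$ is deterministic, so it is orthogonal to $\eta-\E\eta$.
\end{proof}

\begin{lemma}\label{stability}
Let $\Delta=X^{(N)}-\mu$ in the team case and $\Delta=0$ in the limiting case. Then
\[
\|\delta\bx\|^2+\|\delta z\|^2\le L\big(\|\delta\bu\|^2+\|\Delta\|^2\big),
\]
where $L$ depends only on $T$ and the bounds in \emph{(A2)}.
\end{lemma}

\begin{proof}
Let $\phi(t)=\frac1N\sum_i\E|\delta x_i(t)|^2$. The process $\delta z$ equals $\delta x^{(N)}+\Delta$ in the team case and $\E\,\delta x_1$ in the limiting case. In both, $\E|\delta z(t)|^2\le2\phi(t)+2\E|\Delta(t)|^2$. By \eqref{dx} and the It\^o isometry,
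\[
\phi(t)\le L\int_0^t\phi(s)ds+L\big(\|\delta\bu\|^2+\|\Delta\|^2\big).
\]
Gronwall's inequality gives $\sup_t\phi(t)\le L(\|\delta\bu\|^2+\|\Delta\|^2)$, and the lemma follows.
\end{proof}

\section{Consistency condition}

\subsection{Double projection}

Let $\mathbf P_\Gamma$ be the projection onto $\Gamma$ for the norm $\langle R(t)a,a\rangle^{1/2}$. For any $\mathbb F^1$-adapted pair $(p,q)$ define
\[
\varphi(p,q)(t)=\mathbf P_\Gamma\Big[-R^{-1}\E[B^\top p+D_\Theta^\top q\mid\mathcal G_t]\Big].
\]
The projection is nonexpansive in that norm and depends continuously on $R(t)$, so $\varphi(p,q)\in\mathcal U$.

\begin{lemma}\label{projection}
Let $(p,q)$ be any $\mathbb F^1$-adapted pair, let $\tu\in\mathcal U$, and define $g$ by \eqref{g}. Then $\tu=\varphi(p,q)$ if and only if
\begin{equation}\label{VI}
(g,u-\tu)\ge0\qquad\text{for all }u\in\mathcal U.
\end{equation}
In that case $(\mathbf g,\bu-\tbu)\ge0$ for every $N$ and every $\bu\in\mathcal U^{c,p}$.
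\end{lemma}

\begin{proof}
Let $h=-R^{-1}\E[B^\top p+D_\Theta^\top q\mid\mathcal G_t]$, so that $\E[g\mid\mathcal G_t]=R(\tu-h)$. Then \eqref{VI} says that $\tu$ is the point of $\mathcal U$ nearest to $h$ in $\|\cdot\|_R$. That point is $\mathbf P_\Gamma[h]$, which minimizes the integrand pointwise.

Now let $\tu=\mathbf P_\Gamma[h]$ and $\bu\in\mathcal U^{c,p}$. The other agents are independent of $\mathcal F^i_t$, so the conditional expectation of $g_i(t)$ given $\mathcal G^i_t\vee\bigvee_{j\ne i}\mathcal F^j_t$ is $R(\tu_i-h_i)(t)$. Hence, for almost every $t$,
\[
\E\langle g_i,u_i-\tu_i\rangle=\E\langle R(\tu_i-h_i),u_i-\tu_i\rangle\ge0,
\]
because $u_i\in\Gamma$ and $\tu_i$ is the projection of $h_i$ onto $\Gamma$.
\end{proof}

The consistency condition is the system
\begin{equation}\label{CC}
\text{\eqref{X} and \eqref{p}},\qquad\text{with}\qquad\tu=\varphi(p,q).
\end{equation}
The decentralized strategy is the family $\tbu\in\mathcal U^{d,p}$ of copies of $\tu$.

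\subsection{Literature comparison}\label{comparison}

This subsection only identifies $\tbu$ with the strategy of \cite{FHH}. Put $\widehat Q=QH+HQ-HQH$. After correction (\textbf{a}), the system of \cite[Theorem 4.1]{FHH} reads
\begin{equation}\label{CC-FHH}
\left\{\begin{aligned}
&d\alpha=[A_\Theta\alpha+B\varphi(\gamma,\vartheta)+F\E\alpha]dt+[C\alpha+D_\Theta\varphi(\gamma,\vartheta)+\tF\E\alpha]dW,\\
&d\gamma=-[A_\Theta^\top\gamma+C^\top\vartheta+Q\alpha-\Xi]dt+\vartheta\,dW,\\
&dy_1=-[A_\Theta^\top y_1+C^\top\beta_1-Q\alpha]dt+\beta_1dW,\\
&dy_2^\theta=-[A_\theta^\top y_2^\theta+\Xi]dt,\qquad\theta\in\mathcal S,\\
&\Xi=\widehat Q\,\E\alpha+F^\top\E[y_1+y_2^\Theta]+\tF^\top\E\beta_1,
\end{aligned}\right.
\end{equation}
with $\alpha(0)=\xi$ and $\gamma(T)=y_1(T)=y_2^\theta(T)=0$. Agent $\mathcal A_i$ freezes the deterministic functions $\E\alpha$ and $\Xi$, solves the first two equations with $(\Theta_i,W_i)$, and plays the resulting $\varphi$.

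\begin{remark}\label{printed}
As printed, the fourth equation has the additional term $F^\top(y_2^\theta-\E y_2^\Theta)$ inside the bracket. This term vanishes if $F=0$ or if $A_\theta$ does not depend on $\theta$. The system for finitely many types in \cite[Section 4.3.2]{FHH} does not contain it. Also, \cite[Section 6.2]{FHH} omits the minus sign in $\varphi$ that is present in \cite[Section 4]{FHH}. We treat this as a misprint.
\end{remark}

\begin{proposition}\label{same}
The solutions of \eqref{CC-FHH} correspond one-to-one to those of \eqref{CC}, by $(\alpha,\gamma,\vartheta)=(X,p,q)$. The strategy built from \eqref{CC-FHH} is $\tbu$.
\end{proposition}

\begin{proof}
For any deterministic $\Xi$, adding the three backward equations shows that $s=\gamma+y_1+y_2^\Theta$ solves
\[
ds=-[A_\Theta^\top s+C^\top(\vartheta+\beta_1)]dt+(\vartheta+\beta_1)dW,\qquad s(T)=0.
\]
By uniqueness, $s=0$ and $\beta_1=-\vartheta$. So the last line of \eqref{CC-FHH} is equivalent to
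\[
\Xi=\widehat Q\,\E\alpha-F^\top\E\gamma-\tF^\top\E\vartheta .
\]
With this $\Xi$ the first two equations are \eqref{CC}, and the other two determine $(y_1,\beta_1,y_2)$.

The copy of $(\alpha,\gamma,\vartheta)$ solves the frozen system of $\mathcal A_i$. It remains to see that a frozen system determines its control. Let hats denote the difference of two solutions, with controls $u=\varphi(\gamma,\vartheta)$. It\^o's formula for $\langle\hat\gamma,\hat\alpha\rangle$ gives $(B^\top\hat\gamma+D_\Theta^\top\hat\vartheta,\hat u)=\|\hat\alpha\|_Q^2\ge0$. Adding the inequalities \eqref{VI} for the two solutions gives $(B^\top\hat\gamma+D_\Theta^\top\hat\vartheta,\hat u)\le-\|\hat u\|_R^2$. Thus $\hat u=0$.
\end{proof}

\section{Wellposedness of consistency condition}

\begin{theorem}\label{wellposed}
Under \emph{(A1)--(A3)}, the system \eqref{CC}, and hence \eqref{CC-FHH}, has exactly one solution. Its control $\tu$ is the unique minimizer of $J$ on $\mathcal U$.
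\end{theorem}

\begin{proof}
The limiting case of Lemmas \ref{identity} and \ref{stability} gives, for all $\tu,u\in\mathcal U$,
\begin{equation}\label{two-sided}
\tfrac r2\|u-\tu\|^2\le J(u)-J(\tu)-(g,u-\tu)\le L\|u-\tu\|^2 .
\end{equation}
So $J$ is continuous and strictly convex. Also $J(u)\ge\frac r2\|u\|^2$, and $\mathcal U$ is a nonempty closed convex subset of a Hilbert space. Therefore $J$ has a unique minimizer.

By the left inequality in \eqref{two-sided}, condition \eqref{VI} implies that $\tu$ is a minimizer. The converse follows from the right inequality at $\tu+\epsilon(u-\tu)$ as $\epsilon\downarrow0$. By Lemma \ref{projection}, $\tu$ thus minimizes $J$ if and only if $\tu=\varphi(p,q)$. Finally, $\tu$ determines $(X,p,q)$.
\end{proof}

\section{Asymptotic $\varepsilon$-optimality}

From now on $\tu$ is the control of Theorem \ref{wellposed}, and $V=J(\tu)$.

\subsection{Asymptotic optimality}

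\begin{theorem}\label{main}
Under \emph{(A1)--(A3)} there is a constant $L$ such that, for all $N\ge1$ and all $\bu\in\mathcal U^{c,p}$,
\begin{equation}\label{bounds}
\frac1N\Js(\tbu)\le V+\frac LN,\qquad\qquad
\frac1N\Js(\bu)\ge V+\frac r4\|\bu-\tbu\|^2-\frac LN .
\end{equation}
In particular, $\tbu$ is $(2L/N)$-social optimal relative to $\mathcal U^{c,p}$, which is all of $\mathcal U^{c,f}$ when $\mathbb G=\mathbb F^1$.
\end{theorem}

\begin{proof}
We use the team case of Section 3. The copies are i.i.d., so
\[
\|X^{(N)}-\mu\|^2=\frac1N\|X-\mu\|^2,\qquad\|\eta^{(N)}-\E\eta\|^2=\frac1N\|\eta-\E\eta\|^2 .
\]
Lemma \ref{stability} then gives $\|\delta\bx\|+\|\delta z\|\le L(\|\delta\bu\|+N^{-1/2})$. Hence the last term of \eqref{id} satisfies
\[
\big|(\eta^{(N)}-\E\eta,\delta z)\big|\le\frac L{\sqrt N}\Big(\|\delta\bu\|+\frac1{\sqrt N}\Big)\le\frac r4\|\delta\bu\|^2+\frac{L}{N},
\]
with a larger $L$ on the right. For $\bu=\tbu$, the terms of \eqref{id} containing $\delta\bu$ vanish and the last two are $O(1/N)$. This is the first bound. For $\bu\in\mathcal U^{c,p}$ we have $(\mathbf g,\delta\bu)\ge0$ by Lemma \ref{projection}, and the two squares in \eqref{id} add up to at least $\frac r2\|\delta\bu\|^2$. This is the second bound.
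\end{proof}

\subsection{Comparison with full information}

Let $\tu^f$ and $V^f\le V$ be the minimizer and the minimum of $J$ when $\mathbb G$ is replaced by $\mathbb F^1$. By uniqueness, $V=V^f$ if and only if $\tu^f\in\mathcal U$.

\begin{corollary}\label{full}
Assume \emph{(A1)--(A3)}.
\begin{enumerate}
\item[\emph{(i)}] If $V=V^f$, then $\tbu$ is $O(1/N)$-social optimal relative to $\mathcal U^{c,f}$.
\item[\emph{(ii)}] If $V>V^f$, then no sequence in $\mathcal U^{d,p}$ is asymptotically optimal relative to $\mathcal U^{c,f}$.
\item[\emph{(iii)}] If the copies of a fixed $u\in\mathcal U$ are asymptotically optimal relative to $\mathcal U^{c,p}$ or $\mathcal U^{c,f}$, then $u=\tu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} with $\mathbb G=\mathbb F^1$ gives $\frac1N\inf_{\mathcal U^{c,f}}\Js=V^f+O(1/N)$. Together with \eqref{bounds}, this proves (i) and (ii). For the copies $\bu$ of $u$, \eqref{bounds} gives
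\[
\frac1N\big(\Js(\bu)-\Js(\tbu)\big)\ge\frac r4\|u-\tu\|^2-\frac{2L}N,
\]
which proves (iii).
\end{proof}

The strategy printed in \cite{FHH} consists of copies of a fixed control. Suppose that the conclusion of \cite[Theorem 6.1]{FHH} holds for some data. Then that strategy is $\tbu$ by (iii), and $V=V^f$ by (ii). So (i) gives the same conclusion with the better rate, and the corrections lose no valid case.

The next two examples show that both corrections are needed. In each, $n=m=1$, $\Gamma=\mathbb R$ and $R=\xi=1$. The damping $a>0$ may be as large, and then $\epsilon>0$ as small, as we please. Dissipativity and smallness assumptions therefore do not exclude them.

\begin{example}[Competing strategies]\label{ex-info}
Let $A_\theta=-a$, $B=C=Q=\epsilon$ and $D_\theta=F=\tF=H=0$. Let $\mathcal G_t=\mathcal F^1_{(t-t_0)^+}$ for a delay $t_0>0$. The Riccati equation
\[
\dot P+(\epsilon^2-2a)P+\epsilon-\epsilon^2P^2=0,\qquad P(T)=0,
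\]
has a solution that is positive on $[0,T)$. With full information, $(p,q)=(PX,\epsilon PX)$ solves \eqref{CC}. So $\tu^f=-\epsilon PX$, where $X$ is a geometric Brownian motion with volatility $\epsilon$. This control is not $\mathbb G$-adapted. Hence $V>V^f$, and Corollary \ref{full}(ii) applies.
\end{example}

\begin{example}[Consistency system]\label{ex-cc}
Let $\Theta$ be uniform on $[0,1]$ and $\mathbb G=\mathbb F^1$. Take $A_\theta=\theta-a$, $B=Q=\epsilon$, $F=H=1$ and $C=D_\theta=\tF=0$, so that $\widehat Q=\epsilon$.

First, $\mu(T)>0$ for small $\epsilon$. Indeed, the uncontrolled state solves $\dot X^0=A_\Theta X^0+\E X^0$ with $X^0(0)=1$, so it is positive and does not depend on $\epsilon$. Since $\|\tu\|^2\le2J(0)=O(\epsilon)$, the Gronwall bound in the proof of Lemma \ref{stability} gives $\mu(T)\to\E X^0(T)$ as $\epsilon\to0$.

Suppose that a solution of the printed system (Remark \ref{printed}) produces the control $\tu$. Then $\alpha=X$ and $\gamma=-\tu/\epsilon=p$. Comparing the drifts of $\gamma$ and $p$ gives $\E s\equiv0$ for $s=\gamma+y_1+y_2^\Theta$. On the other hand, with $\kappa=\epsilon\mu+\E y_1$, the printed equations give
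\[
y_2^\theta(t)=\int_t^Te^{(A_\theta+1)(\tau-t)}\kappa(\tau)d\tau,\qquad
s(t)=\int_t^Te^{A_\Theta(\tau-t)}\big(y_2^\Theta-\E y_2^\Theta\big)(\tau)d\tau .
\]
The function $\kappa$ is continuous and $\kappa(T)=\epsilon\mu(T)>0$. For $t<\tau<T$ with $t$ close to $T$, both $y_2^\theta(\tau)$ and $e^{A_\theta(\tau-t)}$ are therefore strictly increasing in $\theta$. Hence
\[
\E s(t)=\int_t^T\operatorname{Cov}\big(e^{A_\Theta(\tau-t)},y_2^\Theta(\tau)\big)d\tau>0,
\]
a contradiction. By Corollary \ref{full}(iii), no solution of the printed system gives an asymptotically optimal strategy.
\end{example}

\appendix
\section*{Appendix}

The forward equations \eqref{state} and \eqref{X} have Lipschitz coefficients and are solved by Picard iteration. For the backward equations we recall the standard contraction argument \cite{PP,BLP}.

Every square-integrable $\mathbb F^1$-martingale is its initial value plus an integral against $W$. For terminal values $\psi(\Theta)\zeta$, with $\zeta$ a functional of $W$, this is It\^o's representation theorem. The general case follows by linearity and density.

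Each backward stochastic equation above has the form $dp=-f(p,q)dt+q\,dW$, $p(T)=0$, where $f$ is affine and
\[
\E|f(p,q)-f(p',q')|^2\le L\,\E\big[|p-p'|^2+|q-q'|^2\big]\qquad\text{for almost every }t.
\]
Given $(p^0,q^0)$, martingale representation gives a unique solution $(p,q)$ of $dp=-f(p^0,q^0)dt+q\,dW$, $p(T)=0$. Let hats denote differences for two inputs, and let $\lambda>1$. Apply It\^o's formula to $e^{\lambda t}|\hat p|^2$ and use $2\langle\hat p,\hat f\rangle\le(\lambda-1)|\hat p|^2+|\hat f|^2/(\lambda-1)$. This gives
\[
\E\int_0^Te^{\lambda t}\big(|\hat p|^2+|\hat q|^2\big)dt\le\frac L{\lambda-1}\,\E\int_0^Te^{\lambda t}\big(|\hat p^0|^2+|\hat q^0|^2\big)dt .
\]
For $\lambda>L+1$ the map is a contraction, so the equation has a unique solution.

By Doob's inequality, all states and all solutions $p$ have square-integrable suprema. By the Burkholder--Davis--Gundy inequality, the stochastic integrals in our uses of It\^o's formula therefore have mean zero.

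\end{document}
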